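\documentclass[a4paper,11pt]{article}
\usepackage{pos}

\newcommand{\bfp}{{\bf p}_{\perp}}
\newcommand{\bfq}{{\bf q}}
\newcommand{\bfz}{{\bf z}_{\perp}}
\newcommand{\Dp}{{\bf \Delta}_{\perp}}
\newcommand{\xb}{\bar{x}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}

\title{The subleading twist GTMD $E_{2,1}$ of the proton at all skewness from zero-skewness data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The generalized transverse momentum dependent distribution (GTMD) $E_{2,1}$ of the proton is known in the light-front quark-diquark model at zero skewness. We show that, for a straight Wilson line or no Wilson line, the restriction to zero skewness loses no information. Lorentz covariance and the support in $x$ imply that the correlator at $\xi=0$, given in an arbitrarily small range of azimuthal angles, determines it at every $\xi$ with the same $t$, including the ERBL region. For $E_{2,1}$ we obtain an explicit reconstruction series. We characterize the data that admit a double distribution and show that their azimuthal moments are the moments of that distribution. In the quark-diquark model this gives $E_{2,1}$ in closed form at all skewness, uniquely up to zero modes. We also find the exact region in which the zero-skewness model result, previously reported to be positive, is negative.}

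\begin{document}
\maketitle

\section{Introduction}\label{secintro}
\noindent
Generalized transverse momentum dependent distributions (GTMDs) describe a parton through its momentum fraction $x$, its transverse momentum $\bfp$ and the momentum $\Delta$ transferred to the hadron \cite{MMS}. They reduce to generalized parton distributions (GPDs) on integration over $\bfp$. The longitudinal part of $\Delta$, the skewness $\xi$, is hard to treat with light-front wave functions (LFWFs), because the ERBL region $|x|<|\xi|$ involves Fock states with different parton numbers.
\par
The subleading twist GTMD $E_{2,1}$ was computed at $\xi=0$ in the light-front quark-diquark model (LFQDM) by Jain, Sharma and Dahiya \cite{JSD}, and the other twist-3 GTMDs at $\xi=0$ are given in Ref.~\cite{SJD}. At leading twist, overlaps in this model have also been evaluated at $\xi\neq0$ \cite{MMK,pi0}. In the general classification \cite{MMS}, $\xi$ is an independent variable.
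\par
Lorentz symmetry is known to restrict the $\xi$ dependence. It leads to double distributions \cite{DMRGH,Rad97}, also at spacelike separation \cite{Rad19,Dutrieux} and without integration over $\bfp$ \cite{HM,MH}. It fixes a GPD in the ERBL region, up to terms of D-term type, once the region $|x|>|\xi|$ is known for a range of $\xi$ \cite{HM,Chouika}. For straight links it relates low $\bfp$ moments of GTMDs to twist-3 GPDs \cite{Rajan}.
\par
In this work we prove that the single value $\xi=0$ suffices when the transverse momentum is left unintegrated, because the skewness dependence is encoded in the azimuthal dependence. To our knowledge this has not been shown before. The result holds for any twist and any target spin. We make it explicit for the scalar operator, apply it to the LFQDM, and check it in a covariant spectator model.

\section{Light-Front Quark-Diquark Model}\label{secmodel}
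\noindent
The model \cite{MC} writes the proton as
\begin{equation}
|P;\pm\rangle=C_S|u\,S^0\rangle^\pm+C_V|u\,A^0\rangle^\pm+C_{VV}|d\,A^1\rangle^\pm .
\end{equation}
Let $q^{R,L}=q^1\pm iq^2$, where $\bfq$ is the intrinsic transverse momentum. For $J^z=+1/2$ the nonzero LFWFs $(\psi_+,\psi_-)$, labelled by the quark helicity, are
\begin{equation}
N_S\Big(\varphi_1,-\frac{q^R\varphi_2}{xM}\Big),\qquad
-\frac{N_0}{\sqrt3}\Big(\varphi_1,-\frac{q^R\varphi_2}{xM}\Big),\qquad
\sqrt{\frac23}\,N_1\Big(\frac{q^L\varphi_2}{xM},\varphi_1\Big).
\label{wf}
\end{equation}
They belong to the scalar diquark and to the vector diquark with helicity $0$ and $+1$. For $J^z=-1/2$ the two forms in brackets are interchanged, up to overall signs. With $\xb=1-x$ and $L=\log(1/x)$,
\begin{equation}
\varphi_i=\frac{4\pi}{\kappa}\sqrt{\frac{L}{\xb}}\;x^{a_i}\xb^{\,b_i}\,e^{-\bfq^2/2w},
\qquad w(x)=\frac{\kappa^2\xb^2}{L}.
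\label{phi}
\end{equation}
We use the parameters of Ref.~\cite{JSD}: $\kappa=0.4$ GeV, $m=0.055$ GeV, $M=0.938$ GeV, and
\[
(a_1,b_1,a_2,b_2)=(0.280,\,0.1716,\,0.84,\,0.2284)\ \text{for } u,\qquad
(0.5850,\,0.7000,\,0.9434,\,0.64)\ \text{for } d .
\]
The normalizations enter through the constants
\begin{equation}
\mathcal N_\pm^u=C_S^2N_S^2+\tfrac13C_V^2\big[(N_0^u)^2\pm2(N_1^u)^2\big],\qquad
\mathcal N_\pm^d=\tfrac13C_{VV}^2\big[(N_0^d)^2\pm2(N_1^d)^2\big],
\end{equation}
all of which are positive. The flavor label is suppressed below.

\section{GTMD Correlator}\label{seccorr}
\noindent
We follow the conventions of Ref.~\cite{MMS}: $a^\pm=(a^0\pm a^3)/\sqrt2$, $P=(P^f+P^i)/2$ with ${\bf P}_\perp=0$, $\Delta=P^f-P^i$ and $\xi=-\Delta^+/2P^+$. Then
\begin{equation}
Q^2\equiv-t=\frac{\Dp^2+4\xi^2M^2}{1-\xi^2},\qquad
P^2=2P^+P^-=M^2+\frac{Q^2}{4},\qquad \Delta^-=2\xi P^- .
\label{kin}
\end{equation}
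The correlator is
\begin{equation}
\begin{aligned}
W^{[\Gamma]}&=\frac{1}{2P^+}\int\frac{d\tau\,d^2\bfz}{(2\pi)^3}\,e^{ix\tau-i\bfp\cdot\bfz}\,\cM^{[\Gamma]}(z)\Big|_{z^+=0},\\
\cM^{[\Gamma]}(z)&=\langle P^f;\Lambda^f|\bar\psi(-z/2)\,\Gamma\,\mathcal W\,\psi(z/2)|P^i;\Lambda^i\rangle .
\end{aligned}
\label{corr}
\end{equation}
On the plane $z^+=0$ the invariants are
\begin{equation}
\tau\equiv z\cdot P=P^+z^-,\qquad
\omega\equiv z\cdot\Delta=-2\xi\tau-\bfz\cdot\Dp,\qquad
\rho^2\equiv-z^2=\bfz^2 .
\label{line}
\end{equation}
We take $\mathcal W$ to be the straight link. In a model without gauge fields this means $\mathcal W=1$, the choice made in Ref.~\cite{JSD}. Our basic assumptions are the following.
\begin{itemize}
\item[(A1)] $\cM(z)$ is covariant under Lorentz transformations and parity, involves no vector other than $z,P,\Delta$, and is smooth for spacelike $z$.
\item[(A2)] At fixed $\xi$, $\Dp$ and $\bfz\neq0$, its Fourier transform in $\tau$ is a distribution supported in $|x|\le1$.
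\end{itemize}
Terms such as $\delta(x)$, called zero modes, are allowed and count as part of the GTMD.
\par
For $\Gamma=1$ the GTMDs are defined by
\begin{equation}
W^{[1]}=\frac{1}{2P^+}\,\bar u^f\Big[E_{2,1}+\frac{i\sigma^{j+}p^j}{P^+}E_{2,2}+\frac{i\sigma^{j+}\Delta^j}{P^+}E_{2,3}+\frac{i\sigma^{jk}p^j\Delta^k}{M^2}E_{2,4}\Big]u^i .
\label{par}
\end{equation}
Under (A1) there are only two invariant amplitudes,
\begin{equation}
\cM^{[1]}=\bar u^f\big[A+\sigma^{\mu\nu}z_\mu\Delta_\nu\,B\big]u^i ,
\label{AB}
\end{equation}
each a function of $(\tau,\omega,\rho^2,t)$. This is Eq.~(2.17) of Ref.~\cite{MMS} in position space, without the terms containing the link direction. Where stated, we also assume a double distribution representation.
\begin{itemize}
\item[(A3)] $A=\int d\beta\,d\alpha\;e^{-i\beta\tau+i\alpha\omega/2}f(\beta,\alpha,\rho^2,t)$, with $f$ a distribution supported in $|\beta|+|\alpha|\le1$. The same holds for $B$, with a distribution $g$.
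\end{itemize}
For the scalar operator (A3) implies (A2). Both are the standard spectral properties derived from Feynman parameter representations \cite{DMRGH,Rad97}. They are used at spacelike separation in Refs.~\cite{Rad19,Dutrieux}.
\par
To connect Eqs.~\eqref{par} and \eqref{AB}, we write $\doteq$ for equality between the proton spinors. The Gordon identity $2i\sigma^{\mu\nu}P_\nu+\Delta^\mu\doteq0$ gives $i\sigma^{+-}\doteq\xi$ and $i\sigma^{j-}P^+\doteq-i\sigma^{j+}P^--\Delta^j/2$. At $z^+=0$ it follows that
\begin{equation}
i\sigma^{\mu\nu}z_\mu\Delta_\nu\doteq\xi\omega+\big(\tau\Delta^j-2\xi P^2z^j\big)\frac{i\sigma^{j+}}{P^+}+i\sigma^{jk}z^j\Delta^k .
\label{gordon}
\end{equation}
Let $\cA$ and $\cB$ be the Fourier transforms of $A$ and $B$ with the measure in Eq.~\eqref{corr}. Under this transform $\tau\to-i\partial_x$ and $z^j\to i\partial/\partial p^j$. Treating $\cB$ as a function of $\bfp^2$ and $\bfp\cdot\Dp$, we find
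\begin{equation}
\begin{aligned}
E_{2,1}&=\cA+\xi\big(2\xi\,\partial_x-\Dp\cdot\nabla_{\bfp}\big)\cB, &
E_{2,2}&=-\frac{2\xi P^2}{M^2}\,E_{2,4},\\
E_{2,3}&=-\partial_x\cB-2\xi P^2\frac{\partial\cB}{\partial(\bfp\cdot\Dp)}, &
E_{2,4}&=2M^2\frac{\partial\cB}{\partial\bfp^2}.
\end{aligned}
\label{rel}
\end{equation}
The structure $\sigma^{j+}$ only flips the light-front helicity. The non-flip elements of $1$ and $\sigma^{12}$ are $2M/\sqrt{1-\xi^2}$ times $1$ and $\Lambda=\pm1$ \cite{LB}. With ${\bf a}\times{\bf b}=a^1b^2-a^2b^1$, the helicity-conserving amplitudes are therefore
\begin{align}
W^{[1]}_{\Lambda\Lambda}&=\frac{M}{P^+\sqrt{1-\xi^2}}\Big[E_{2,1}+i\Lambda\,\frac{\bfp\times\Dp}{M^2}E_{2,4}\Big],\label{helW}\\
\cM^{[1]}_{\Lambda\Lambda}&=\frac{2M}{\sqrt{1-\xi^2}}\Big[A-i\xi\omega B+\Lambda\,(\bfz\times\Dp)\,B\Big].\label{helM}
\end{align}

\section{Results}\label{secresults}
\noindent
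Throughout this section $t<0$ is fixed. At $\xi=0$ we have $|\Dp|=Q$, and $\theta$ denotes the angle between $\bfz$ and $\Dp$.

\medskip\noindent
\textbf{Theorem 1 (zero skewness determines all skewness).}
{\it Consider a finite set of bilocal quark or gluon operators that is closed under Lorentz transformations, such as $\Gamma=1$ or the four $\Gamma=\gamma^\mu$. Let the target have any spin, and assume (A1) and (A2). Fix $\rho>0$ and a nonempty open interval $\Theta$ of angles. Then the matrix elements at $\xi=0$, for all $\tau$, all helicities and $\theta\in\Theta$, determine the matrix elements at every $z$ with $z^2=-\rho^2$. In particular, the GTMDs at $\xi=0$ determine those at every physical $\xi$ with the same $t$, for all $x$.}

\medskip\noindent
\textit{Proof.} Take $\xi\ne0$, fix $\bfz$, and move along the line $z(\tau)$ of Eq.~\eqref{line}. Since $\omega$ is a nonconstant linear function of $\tau$, there is an open interval $J$ on which $-\omega/\rho Q$ lies in $(-1,1)$ and equals $\cos\theta$ for some $\theta\in\Theta$.
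\par
For $\tau\in J$ the Gram determinant of $z$ and $\Delta$ is $\rho^2Q^2-\omega^2>0$, and $z^2<0$. The two vectors thus span a spacelike plane. Its orthogonal complement contains two future-directed null directions. Choose one of them, $n'$, and apply a proper orthochronous Lorentz transformation after which $n'\cdot a\propto a^+$ for every vector $a$. A transverse boost, which leaves plus components unchanged, then sets ${\bf P}_\perp=0$.
\par
In the new frame $z^+=\Delta^+=0$. This is a zero-skewness configuration with $|\bfz|=\rho$, $|\Dp|=Q$ and $\cos\theta=-\omega/\rho Q$. The sign of $\sin\theta$ is fixed by that of $\epsilon_{\mu\nu\lambda\sigma}n'^\mu P^\nu z^\lambda\Delta^\sigma$, which is opposite for the two choices of $n'$. We can therefore arrange $\theta\in\Theta$. By (A1), $\cM(z(\tau))$ is a known linear combination of the data for every $\tau\in J$.
\par
By (A2), $\cM(z(\tau))$ is the Fourier transform of a compactly supported distribution, so it is entire in $\tau$. Its values on $J$ determine it on the whole line.
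\par
Finally, the null vectors orthogonal to a spacelike $z$ span its orthogonal complement. Unless $z$ is parallel to $\Delta$, one of them has $n\cdot\Delta\neq0$, and $z$ lies on a line of the kind just treated. The remaining points follow by continuity. \hfill$\Box$

\medskip
The scalar operator is closed under Lorentz transformations by itself, so no other twist is needed to reconstruct $E_{2,1}$. Denote zero-skewness GTMDs by a superscript $0$, put $c=\cos\theta\in(-1,1)$, and define at fixed $\rho$
\begin{equation}
U(x,c)=\int d^2\bfp\,e^{i\bfp\cdot\bfz}E^0_{2,1},\qquad
V(x,c)=\frac{i}{M^2}\int d^2\bfp\,e^{i\bfp\cdot\bfz}\,\frac{\bfp\times\Dp}{\bfz\times\Dp}\,E^0_{2,4}.
\label{UV}
\end{equation}
Comparison of Eqs.~\eqref{helW} and \eqref{helM} shows that
\begin{equation}
A(\tau,-\rho Qc)=\int dx\,e^{-ix\tau}U(x,c),\qquad
B(\tau,-\rho Qc)=\int dx\,e^{-ix\tau}V(x,c).
\label{data}
\end{equation}

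\medskip\noindent
\textbf{Theorem 2 (reconstruction of $E_{2,1}$).}
{\it Assume (A1) and (A2). For $\xi\neq0$ and $\bfz\ne0$, let $\widetilde E(x)=\int d^2\bfp\,e^{i\bfp\cdot\bfz}E_{2,1}(x,\xi,\bfp,\Dp)$ and $c_0=\bfz\cdot\Dp/\rho Q$. Then, for every polynomial $R$,
\begin{equation}
\int dx\,R(x)\,\widetilde E(x)=\mathcal I[R]\equiv\int dx\,R\Big(x+\frac{2i\xi}{\rho Q}\,\partial_c\Big)\big[U+i\xi\rho Q\,c\,V\big]\Big|_{c=c_0}.
\label{mom}
\end{equation}
In terms of the Legendre polynomials $P_n$,
\begin{equation}
\widetilde E(x)=\sum_{n=0}^\infty\big(n+\tfrac12\big)\,\mathcal I[P_n]\,P_n(x).
\label{series}
\end{equation}
The series converges when integrated against any smooth function on $[-1,1]$.}

\medskip\noindent
\textit{Proof.} Equation~\eqref{kin} gives $|\Dp|<Q$ for $\xi\neq0$, so $|c_0|<1$. Along the line \eqref{line} we have $\omega=-\rho Q\,c(\tau)$ with $c(\tau)=c_0+2\xi\tau/\rho Q$, and $|c(\tau)|<1$ near $\tau=0$. For such $\tau$, Eqs.~\eqref{helW}, \eqref{helM} and \eqref{data} give
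\[
\int dx\,e^{-ix\tau}\widetilde E(x)=A-i\xi\omega B=\int dx\,e^{-ix\tau}\big[U+i\xi\rho Q\,c\,V\big]_{c=c(\tau)} .
\]
The amplitudes \eqref{data} are smooth in $(\tau,c)$ by (A1). Applying $R(i\,d/d\tau)$ at $\tau=0$ proves Eq.~\eqref{mom}.
\par
A distribution supported in $[-1,1]$ is continuous in the $C^k[-1,1]$ norm for some $k$ \cite{Hor}. The Legendre series of a smooth function converges in each of these norms. Applying $\widetilde E$ to that series term by term gives Eq.~\eqref{series}. \hfill$\Box$

\medskip
Equation~\eqref{mom} is a polynomiality property for GTMDs. At fixed $\rho$, $c_0$ and $t$, the $x^n$ moment is a polynomial in $\xi$ of degree at most $n+1$, and its coefficients are angular derivatives of zero-skewness data. Under (A3) we can say which data are admissible and can also work directly in momentum space.

\medskip\noindent
\textbf{Theorem 3 (double distributions from azimuthal dependence).}
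\begin{itemize}\it
\item[(a)] At fixed $\rho$, the functions \eqref{data} have the form (A3) if and only if each extends to an entire function of $(\tau,c)$ bounded, for some $C$ and $N$, by
\[
C\,(1+|\tau|+|c|)^N\exp\max\big(|{\rm Im}\,\tau|,\ \tfrac12\rho Q\,|{\rm Im}\,c|\big).
\]
In that case $f$ and $g$ are unique, and
\begin{equation}
\int d\alpha\,\alpha^j\,\{f,g\}(x,\alpha,\rho^2)=\Big(\frac{2i}{\rho Q}\Big)^j\partial_c^j\,\{U,V\}(x,c)\Big|_{c=0}.
\label{alphamom}
\end{equation}
\item[(b)] Assume (A3), and let the transverse Fourier transforms of $f$ and $g$ decrease faster than any power. Take $\Dp$ along the first axis at $\xi=0$. Then
\begin{equation}
\int d^2\bfp\,(p^R)^j\,E_{2,1}^0(x,\bfp)=\Big(-\frac Q2\Big)^j\int d\alpha\,\alpha^jf(x,\alpha,0).
\label{harm}
\end{equation}
With $Y=x-2\xi p^R/Q$ and $\cB^0=-\frac1{2M^2}\int_{\bfp^2}^\infty d\bfp'^{\,2}\,E^0_{2,4}$, taken at fixed $\bfp\cdot\Dp$, the GPD moments at any skewness are
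\begin{equation}
\int dx\,d^2\bfp\;x^nE_{2,1}(x,\xi,\bfp,\Dp)=\int dx\,d^2\bfp\,\big[Y^nE^0_{2,1}-2n\xi^2\,Y^{n-1}\cB^0\big].
\label{gpd}
\end{equation}
\end{itemize}

\noindent
\textit{Proof.} (a) The Paley--Wiener--Schwartz theorem \cite{Hor} identifies the Fourier transforms of distributions supported in a compact convex set. They are the entire functions bounded by a polynomial times the exponential of the support function of the set, evaluated at the imaginary part of the argument. For the rhombus in (A3) this support function is $\max(|{\rm Im}\,\tau|,|{\rm Im}\,\omega|/2)$, which gives the criterion. An entire function is determined by its values on $\mathbb R\times(-1,1)$, which gives uniqueness. Equation~\eqref{alphamom} follows by differentiating $U=\int d\alpha\,e^{-i\alpha\rho Qc/2}f$, and likewise $V$.
\par
(b) Let $\tilde f$ be the transverse Fourier transform of $f$. Inserting Eq.~\eqref{line} into (A3) yields an unintegrated double distribution of the type introduced in Refs.~\cite{HM,MH},
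\begin{equation}
\cA=\int d\beta\,d\alpha\,\delta(x-\beta-\xi\alpha)\,\tilde f\big(\beta,\alpha,(\bfp+\alpha\Dp/2)^2\big).
\label{udd}
\end{equation}
At $\xi=0$ we have $\cA=E^0_{2,1}$. Put $\bfp={\bf k}-\alpha\Dp/2$. Every positive power of $k^R$ integrates to zero against a function of ${\bf k}^2$, so $p^R$ may be replaced by $-\alpha Q/2$. This proves Eq.~\eqref{harm}.
\par
The same replacement turns $Y$ into $\beta+\xi\alpha$. Hence $\int dx\,d^2\bfp\,x^n\cA=\int dx\,d^2\bfp\,Y^nE^0_{2,1}$, and similarly for $\cB$ and $\cB^0$. Integrating the first relation in Eq.~\eqref{rel} by parts gives Eq.~\eqref{gpd}. \hfill$\Box$

\medskip
We now turn to the LFQDM. At $\xi=0$ its correlator is the overlap
\[
W^{[1]}=\frac{1}{32\pi^3xP^+}\sum\psi^*(\bfq_f)\,\psi(\bfq_i)\;\bar u_fu_i,\qquad \bfq_{f,i}=\bfp\pm\xb\,\Dp/2,
\]
summed over helicities and diquark states with the weights $C_S^2$, $C_V^2$, $C_{VV}^2$. The quark spinor product is $2m$ without helicity flip, $-\Delta^R$ for $+\to-$, and $\Delta^L$ for $-\to+$. The first form in Eq.~\eqref{wf} involves
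\[
q_f^Lq_i^R=\bfp^2-\xb^2Q^2/4-i\xb\,\bfp\times\Dp,\qquad
q_f^L\Delta^R-\Delta^Lq_i^R=\xb\,Q^2+2i\,\bfp\times\Dp ,
\]
and the last form involves their complex conjugates. Define
\begin{equation}
r=\frac{\varphi_2}{x\varphi_1}=x^{a_2-a_1-1}\xb^{\,b_2-b_1},\qquad y=\frac{m\xb\,r}{2M},\qquad
T=\frac{16\pi^2L}{\kappa^2\xb}\,x^{2a_1}\xb^{\,2b_1}\,e^{-\bfp^2/w-LQ^2/4\kappa^2}.
\end{equation}
Equation~\eqref{helW} then reproduces the known expressions \cite{JSD,SJD} in the form
\begin{equation}
E^0_{2,1}=\frac{\mathcal N_+T}{16\pi^3x\,mM}\Big[m^2+\frac{4y^2\bfp^2}{\xb^2}+y(1-y)Q^2\Big],\qquad
E^0_{2,4}=\frac{\mathcal N_-T}{16\pi^3x}\;r\,(1-2y),
\label{model0}
\end{equation}
for $0<x<1$. Both vanish for $x<0$.

\medskip\noindent
\textbf{Theorem 4 (the LFQDM at all skewness).}
{\it There is a correlator obeying (A1)--(A3) whose helicity-conserving amplitudes at $\xi=0$, $x\ne0$ are those of Eq.~\eqref{model0}, and which for all $\xi$ and $x\neq0$ has
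\begin{equation}
E_{2,1}(x,\xi,\bfp,\Dp)=E^0_{2,1}-\frac{\xi\,\bfp\cdot\Dp}{M^2}\,E^0_{2,4}-\frac{\xi^2}{M^2}\,\partial_x\big(wE^0_{2,4}\big),
\label{main}
\end{equation}
\begin{equation}
E_{2,2}=-\frac{2\xi P^2}{M^2}E^0_{2,4},\qquad
E_{2,3}=\frac{\partial_x\big(wE^0_{2,4}\big)}{2M^2},\qquad
E_{2,4}=E^0_{2,4}.
\label{others}
\end{equation}
Here $Q^2$ is given by Eq.~\eqref{kin}, and $\partial_x$ acts at fixed $\bfp$ and $Q$. Any other correlator obeying (A1)--(A3) with these amplitudes differs from this one by the extension of zero modes, which is supported in $|x|\le|\xi|$.}

\medskip\noindent
\textit{Proof.} The function $E^0_{2,4}$ is proportional to $e^{-\bfp^2/w}$, so $\cB^0=-wE^0_{2,4}/2M^2$, and $V$ is the transverse Fourier transform of $\cB^0$. Neither $E^0_{2,1}$ nor $\cB^0$ depends on the direction of $\bfp$. Thus $U$ and $V$ do not depend on $c$.
\par
By Eq.~\eqref{alphamom}, all $\alpha$ moments with $j\ge1$ vanish for $\beta\neq0$. A compactly supported distribution is fixed by its moments, so $f=\delta(\alpha)U(\beta)$ and $g=\delta(\alpha)V(\beta)$ for $\beta\neq0$. Terms supported on $\beta=0$ are zero modes at $\xi=0$. By Eq.~\eqref{udd} they contribute only at $x=\xi\alpha$, that is, in $|x|\le|\xi|$.
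\par
For existence, note that $U$ and $V$ are integrable at $x=1$. Up to logarithms they are $O(x^{2a_2-3})$ at $x=0$, and the same is true of their $\rho$ derivatives. Since $2a_2-3>-2$, the plus prescription at $x=0$ defines them as distributions on $[0,1]$, smooth in $\rho$. The choice $f=\delta(\alpha)U$, $g=\delta(\alpha)V$ then satisfies (A1)--(A3). It gives $\cA=E^0_{2,1}$ and $\cB=\cB^0$ at every $\xi$. Substitution in Eq.~\eqref{rel} yields Eqs.~\eqref{main} and \eqref{others}. \hfill$\Box$

\section{Discussion}\label{secdiscussion}
\noindent
\textit{Checks in a covariant model.} In the scalar spectator model \cite{JMR}, the quark field connects the proton to an on-shell diquark of momentum $X$ and mass $M_X$ through $\phi(k_i^2)(\gamma\cdot k_i+m)u^i$, where $k_{i,f}=P^{i,f}-X$. For $x>|\xi|$ the Dirac equation gives
\[
2P^+W^{[1]}=G\;\bar u^f\big[(M+m)^2+M_X^2-2(M+m)\,\gamma\cdot X\big]u^i,\qquad
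G=\frac{\phi(k_f^2)\,\phi(k_i^2)}{16\pi^3\xb}.
\]
Put $K=(\bfp^2+M_X^2)/\xb$. Direct evaluation with light-front spinors \cite{LB} yields $E_{2,4}=M(M+m)G$ and
\begin{equation}
\frac{E_{2,1}}{G}=(M+m)^2+M_X^2-\Big(1+\frac mM\Big)\Big[K+\xb\Big(P^2-\frac{Q^2}{2}\Big)+\xi\,\bfp\cdot\Dp+\xi^2(\xb P^2-K)\Big].
\label{direct}
\end{equation}
\par
First take $\phi=e^{sk^2}$. Since $k_i^2+k_f^2=2(M^2+M_X^2-K-\xb P^2)$, the function $G$ is independent of $\xi$ at fixed $t$. It is Gaussian in $\bfp$ with $w=\xb/2s$, and $\partial_x(wG)=(\xb P^2-K)G$. Equation~\eqref{main}, which uses only $\xi=0$ data, reproduces both $\xi$-dependent terms of Eq.~\eqref{direct}.
\par
Next take $\phi=1/(m^2-k^2)$ with $M<m+M_X$, for which the data depend on the angle. With $\bar\beta=1-\beta$, define
\[
D(\beta,\alpha)=(\bfp+\alpha\Dp/2)^2+\beta M_X^2+\bar\beta m^2-\beta\bar\beta M^2+(\bar\beta^2-\alpha^2)Q^2/4 .
\]
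By Eq.~\eqref{kin}, $D$ is linear in $\alpha$ along $\beta=x-\xi\alpha$. At $\alpha=\mp\bar\beta$ it equals $\bar\beta(m^2-k_{i,f}^2)$. At $\xi=0$ we thus have $32\pi^3G=\int_{-\xb}^{\xb}d\alpha/D(x,\alpha)^2$, which has the form \eqref{udd}. Its extension is
\begin{equation}
G=\frac1{32\pi^3}\int_{|\alpha|\le\bar\beta\le1} d\beta\,d\alpha\,\frac{\delta(x-\beta-\xi\alpha)}{D(\beta,\alpha)^2}.
\label{tri}
\end{equation}
For $x>|\xi|$ the limits are $\alpha=\mp\xb/(1\pm\xi)$, and the integral returns the direct result. For $|x|<\xi$ it gives
\[
G=\frac{x+\xi}{32\pi^3\,\xi\,\xb\,(m^2-k_i^2)\,D(0,x/\xi)} .
\]
Equation~\eqref{tri} is the Feynman parameter form of the triangle graph. The ERBL contribution to $E_{2,4}$ has therefore been recovered from $\xi=0$ alone.
\par\medskip\noindent
\textit{Comparison with wave function overlaps.} Equation~\eqref{main} cannot be obtained by inserting the LFWFs \eqref{phi} into the overlap at $\xi\ne0$. That overlap is a polynomial in $\bfp$ times a Gaussian, in which the coefficient of $-\bfp^2$ is
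\[
\frac{1}{2w(x_i)}+\frac1{2w(x_f)},\qquad x_{i,f}=\frac{x\pm\xi}{1\pm\xi}.
\]
This coefficient diverges as $x\to|\xi|$, whereas Theorem 4 requires the finite value $1/w(x)$. Zero modes cannot remove the mismatch, which occurs at $x>|\xi|$. The helicity-flip overlaps also need correction. They give a nonzero $E_{2,2}\propto\bfp\cdot\Dp$ at $\xi=0$ \cite{SJD}, while Eq.~\eqref{rel} requires zero. This is why Theorem 4 keeps the helicity-conserving amplitudes and predicts the others.
\par\medskip\noindent
\textit{Sign of $E_{2,1}$.} Ref.~\cite{JSD} reports that $E_{2,1}$ is positive for all kinematics. By Eq.~\eqref{model0}, however, $E^0_{2,1}<0$ exactly when
\begin{equation}
y(y-1)\,Q^2>m^2+\frac{4y^2\bfp^2}{\xb^2}.
\end{equation}
For both flavors $y(x)$ decreases from $\infty$ to $0$ on $(0,1)$. Positivity for all $\bfp$ and $Q$ therefore holds if and only if $x\ge x_*$, where $y(x_*)=1$. The model parameters give $x_*\simeq3.3\times10^{-4}$ for $u$ and $x_*\simeq4.1\times10^{-3}$ for $d$. Whenever $Q>2|\bfp|$, the distribution is negative at sufficiently small $x$.
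\par\medskip\noindent
\textit{Limits of the result.} The open interval in Theorem 1 cannot be replaced by finitely many angles $\theta_j$. Let $h(\tau,\omega)$ be any nonzero function of the form (A3). Adding $h\,e^{-M^2\rho^2}\prod_j(\omega^2-\rho^2Q^2\cos^2\theta_j)$ to $A$ preserves all assumptions and leaves the data at those angles unchanged.
\par
The straight link is also essential. A staple link supplies a further vector, and its correlator can be multiplied by $1+\xi^2M^2\rho^2/(1+M^2\rho^2)$. This affects neither the symmetries, the support, the value at $\xi=0$ nor the value at $\rho=0$. Our theorems thus do not apply to the staple-link GTMDs of factorization formulas. GPDs involve only the straight link and are covered, although in QCD the limit $\rho\to0$ requires short-distance matching \cite{Rad19} in place of the convergence assumed in Theorem 3(b). Finally, each moment \eqref{mom} needs only finitely many derivatives, but we claim no stability of the full series against errors in the data.

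\section{Conclusion}\label{seccon}
\noindent
For straight links, the skewness dependence of a GTMD correlator is fixed by its azimuthal dependence at $\xi=0$. The proof uses only covariance, smoothness and support. In the scalar case the two helicity-conserving distributions $E^0_{2,1}$ and $E^0_{2,4}$ determine $E_{2,1}$ at all $x$ and $\xi$ through Eq.~\eqref{series}, and the azimuthal moments of $E^0_{2,1}$ are the moments of a double distribution.
\par
In the LFQDM this extends the result of Ref.~\cite{JSD} to the closed form \eqref{main}. The extension is unique for $|x|>|\xi|$, and in the ERBL region it is unique once the zero modes at $\xi=0$ are specified. Theorem 1 applies equally to the vector, axial and tensor operators, for which twist-2, twist-3 and twist-4 GTMDs at zero skewness together determine the leading twist distributions at all skewness.

\end{document}
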